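\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\wh}{\widehat}
\newcommand{\vf}{\vec{f}}
\newcommand{\vg}{\vec{g}}
\newcommand{\vx}{\vec{\xi}}
\newcommand{\MM}{\mathbf{M}_{\vec r}}
\newcommand{\HL}{\mathrm{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\allowdisplaybreaks

\begin{document}

\title[Sharp maximal function estimates with minimal regularity]{Sharp maximal function estimates for multilinear pseudo-differential operators with minimal regularity}
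\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity of a symbol, in both variables, that is necessary and sufficient for the pointwise sharp maximal function estimate of the associated multilinear pseudo-differential operator. Regularity is measured by Besov norms in $\xi$ and a modulus of continuity in $x$, and all limiting cases are decided. One limiting class contains the H\"ormander classes of critical order for all $\rho$ at once, so the estimates of Park and Tomita are special cases. For operators of type $(0,0)$ with at least two arguments, we show that no regularity in $x$ is needed and that the sharp maximal function can be replaced by the Hardy--Littlewood maximal function.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,l\ge1$ be integers. For $0<p<\infty$ and a cube $Q\subset\R^n$ of side-length $\ell(Q)$, put $\av{f}_{p,Q}:=(|Q|^{-1}\int_Q|f|^p)^{1/p}$ and $\HL_pf(x):=\sup_{Q\ni x}\av{f}_{p,Q}$. For $\vec r=(r_1,\dots,r_l)$, $\vf=(f_1,\dots,f_l)$ and $0<s<\infty$, the multisublinear maximal function and the inhomogeneous sharp maximal function are
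\begin{align*}
\MM\vf(x)&:=\sup_{Q\ni x}\prod_{j=1}^l\av{f_j}_{r_j,Q},\\
\mathcal M_s^\sharp f(x)&:=\sup_{Q\ni x,\ \ell(Q)\ge1}\av{f}_{s,Q}+\sup_{Q\ni x,\ \ell(Q)<1}\ \inf_{c\in\mathbb C}\av{f-c}_{s,Q}.
\end{align*}
A symbol $\sigma(x,\vx\,)$ on $\R^n\times(\R^n)^l$ defines the $l$-linear pseudo-differential operator
$$T_\sigma\vf(x):=\int_{(\R^n)^l}\sigma(x,\vx\,)\prod_{j=1}^l\wh{f_j}(\xi_j)e^{2\pi ix\cdot\xi_j}\,d\vx,\qquad f_1,\dots,f_l\in\Sch(\R^n).$$
It belongs to the H\"ormander class $\mathbb M_lS^m_{\rho,\delta}$ if $|\partial_x^\alpha\partial_{\vx}^\beta\sigma|\le C_{\alpha,\beta}(1+|\vx\,|)^{m+\delta|\alpha|-\rho|\beta|}$ for all $\alpha,\beta$. We are concerned with the estimate
\begin{equation}\label{main}
\mathcal M_s^\sharp(T_\sigma\vf\,)(x)\lesssim\MM\vf(x),\qquad x\in\R^n,\quad f_1,\dots,f_l\in\Sch(\R^n).
\end{equation}
It goes back to Chanillo and Torchinsky \cite{CT} and Miyachi and Yabuta \cite{MY} for $l=1$, and to Naibo \cite{Na} for $l=2$. Park and Tomita proved the following, in \cite{PT1} for $\rho>0$ and in \cite{PT2} for $\rho=0$.

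\begin{thmA}
Let $1<p\le2$, $\vec r=(p,\dots,p)$, $0\le\rho<1$ and $m\le-\frac{nl}p(1-\rho)$. If $\sigma\in\mathbb M_lS^m_{\rho,\rho}$, then \eqref{main} holds with $s=p/l$ (with $s=1$ when $l=1$ and $\rho>0$).
\end{thmA}

Wang \cite{Wa} recently considered $l=2$ with distinct $r_1,r_2$ and with $\delta>\rho$ allowed. (The estimate there is stated with $s=1$; Example 1 in Section \ref{nec} shows that $1/s\ge1/r_1+1/r_2$ is needed.) Below the critical order, Michalowski, Rule and Staubach \cite{MRS} bounded $|T_\sigma\vf\,|$ by a product of maximal functions without any regularity in $x$. For Fourier multipliers, estimates such as \eqref{main} are known under H\"ormander conditions with more than $nl/p$ derivatives; see Kurtz and Wheeden \cite{KW} and Bui and Duong \cite{BD}.

To see how these results are related, restrict a symbol in Theorem A to $|\vx\,|\sim2^k$ and rescale it to the unit annulus. It then has size $R^{-nl/p}$ and oscillates at scale $1/R$, where $R=2^{k(1-\rho)}$. Thus it has exactly $nl/p$ derivatives uniformly in $k$, whatever $\rho$ is. This suggests that Theorem A is a special case of a limiting multiplier theorem in which $\rho$ does not appear. Limiting Besov conditions for linear multipliers were studied by Baernstein and Sawyer \cite{BS} and Seeger \cite{Se}. Beltran, Roos and Seeger \cite{BRS} used such conditions in just this way to obtain endpoint sparse bounds for multipliers of type $\rho$.

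We prove such a theorem and show that none of its hypotheses can be relaxed. Let $\Psi_0\in\Sch(\R^{nl})$ satisfy $\wh{\Psi_0}=1$ for $|\vx\,|\le1$ and $\wh{\Psi_0}=0$ for $|\vx\,|\ge2$, and let $\wh{\Psi_k}:=\wh{\Psi_0}(2^{-k}\cdot)-\wh{\Psi_0}(2^{1-k}\cdot)$ for $k\ge1$. We write
$$\sigma_k(x,\vx\,):=\sigma(x,\vx\,)\wh{\Psi_k}(\vx\,),\qquad \sigma^k_x(\vx\,):=\sigma_k(x,2^k\vx\,).$$
A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ such that $\omega(h)/h$ is nonincreasing. We consider the conditions
$$(\mathrm L)\quad\sup_{0<h<1}\omega(h)\log\frac1h<\infty,\qquad\qquad(\mathrm D_q)\quad\int_0^1\omega(h)^q\,\frac{dh}h<\infty.$$
By monotonicity, $(\mathrm D_1)$ implies $(\mathrm L)$.

\begin{defn}
Let $a>0$, $1\le u\le\infty$, $0<v\le\infty$, $0\le\delta<1$, and let $\omega$ be a modulus. The class $\mathbb M_lB^a_{u,v}(\omega,\delta)$ consists of the Borel functions $\sigma$, locally integrable in $\vx$, for which there is $C$ such that, for all $k\ge0$ and $h>0$,
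\begin{align*}
\Big\|\Big\{2^{\nu a}\sup_x\|\Psi_\nu*\sigma^k_x\|_{L^u}\Big\}_{\nu\ge0}\Big\|_{\ell^v}&\le C,\\
\Big\|\Big\{2^{\nu a}\sup_{|x-y|\le h}\|\Psi_\nu*(\sigma^k_x-\sigma^k_y)\|_{L^u}\Big\}_{\nu\ge0}\Big\|_{\ell^v}&\le C\omega(2^{k\delta}h).
\end{align*}
For $\rho\le1$, the class $\mathbb M_lS^m_\rho(\omega,\delta)$ consists of the Borel functions $\sigma$, of class $C^{nl+1}$ in $\vx$, such that for $|\beta|\le nl+1$ and $x\ne y$,
$$|\partial^\beta_{\vx}\sigma(x,\vx\,)|+\frac{|\partial^\beta_{\vx}\sigma(x,\vx\,)-\partial^\beta_{\vx}\sigma(y,\vx\,)|}{\omega\big((1+|\vx\,|)^\delta|x-y|\big)}\le C(1+|\vx\,|)^{m-\rho|\beta|}.$$
In either case the least $C$ is the norm of $\sigma$. An estimate \emph{holds for the class} if it holds for all its members, with a constant bounded by a fixed multiple of the norm.
\end{defn}

For a multiplier, the first norm is just $\sup_k\|\sigma_k(2^k\cdot)\|_{B^a_{u,v}}$. Given $\vec r$ and $u$, we set
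$$t_j:=\min(r_j,u,2),\qquad\frac1r:=\sum_{j=1}^l\frac1{r_j},\qquad\frac1t:=\sum_{j=1}^l\frac1{t_j},$$
$$I:=\{j:r_j=t_j\},\qquad I_0:=\{j\in I:r_j=u\},\qquad\frac1{r_J}:=\sum_{j\in J}\frac1{r_j}\quad(r_\emptyset:=\infty).$$
The following characterization is the main theorem.

\begin{theorem}\label{thm1}
Let $l\ge1$, $1\le r_1,\dots,r_l<\infty$ and $0<s<\infty$. Then \eqref{main} holds for the class $\mathbb M_lB^a_{u,v}(\omega,\delta)$ if and only if
\begin{equation}\label{conds}
s<r,\qquad\text{or}\qquad s=r\ \text{ and }\ \min_jr_j>1,
\end{equation}
and one of the following is satisfied:
\begin{enumerate}
\item[(a)] $a>n/t$, and $\omega$ satisfies $(\mathrm L)$;
\item[(b)] $a=n/t>nl/u$, $s<r$, $v\le1$, and $\omega$ satisfies $(\mathrm D_1)$;
\item[(c)] $a=n/t>nl/u$, $s=r$, $v\le\min(1,r_I)$, and $\omega$ satisfies $(\mathrm D_q)$ with $q=\min(1,r_{I_0})$.
\end{enumerate}
\end{theorem}

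We will see that, with $u=\infty$,
\begin{equation}\label{embed}
\mathbb M_lS_\rho^{-\frac nt(1-\rho)}(\omega,\delta)\subset\mathbb M_lB^{n/t}_{\infty,v}(\omega,\delta)\qquad\text{for all }\rho\le1\text{ and }v>0.
\end{equation}
So case (c) with $\omega(h)=\min(h,1)$ contains Theorem A. In the setting $\vec r=(p,\dots,p)$, $s=p/l$ of that theorem, it suffices that $\sigma$ be Dini continuous in $x$ and have regularity $B^{nl/p}_{u,\min(1,p/l)}$ in $\vx$ for some $u>p$. No decay in $\vx$ is required.

For a fixed type $\rho$, the condition in $x$ can be weakened further. The exact answer shows that multilinear operators of type $(0,0)$ are exceptional.

\begin{theorem}\label{thm2}
Let $1<r_1,\dots,r_l<\infty$, $t_j=\min(r_j,2)$, $0<s\le r$, $0\le\rho\le1$ and $m=-\frac nt(1-\rho)$. Consider the class $\mathbb M_lS^m_\rho(\omega,\delta)$.
\begin{enumerate}
\item If $\rho=0$ and $l\ge2$, then for every $\omega$, including $\omega\equiv1$,
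\begin{equation}\label{nosharp}
|T_\sigma\vf(x)|+\HL_r(T_\sigma\vf\,)(x)\lesssim\MM\vf(x),\qquad x\in\R^n.
\end{equation}
\item If $\rho=0$ and $l=1$, then \eqref{main} holds for the class if and only if $\omega$ satisfies $(\mathrm D_{t'})$.
\item If $\rho>0$, then \eqref{main} holds for the class if and only if $\omega$ satisfies $(\mathrm L)$.
\end{enumerate}
In cases {\rm(2)} and {\rm(3)}, \eqref{nosharp} fails even for the subclass of symbols independent of $x$.
\end{theorem}

Since $\mathcal M^\sharp_r\le2\HL_r$, part (1) strengthens the conclusion of \cite[Theorem 1.1]{PT2} for $l\ge2$, and it does so for symbols that are merely measurable in $x$. It also reaches, for $\rho=0$, the order excluded in \cite{MRS}. Every weighted inequality for $\MM$, in particular those of \cite{LOPTT}, passes directly to these operators. Taking $r_j=2$ in Theorem \ref{thm2}(1), and $r_j=2l$, $s=1$ in Theorem \ref{thm1}(b), we get two end-point estimates.

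\begin{corollary}
If $l\ge2$ and $\sigma\in\mathbb M_lS_0^{-nl/2}(1,0)$, then $\|T_\sigma\vf\,\|_{L^\infty}\lesssim\prod_j\|f_j\|_{L^\infty}$. If $l\ge1$, $u>2$, $\omega$ satisfies $(\mathrm D_1)$ and $\sigma\in\mathbb M_lB^{nl/2}_{u,1}(\omega,\delta)$, then $\|T_\sigma\vf\,\|_{bmo}\lesssim\prod_j\|f_j\|_{L^\infty}$.
\end{corollary}

As in \cite{Se,BRS}, we decompose the kernel in both frequency and space. We also smooth the symbol in $x$, which is classical for non-regular symbols (see \cite{CM}). The smooth part gains a power of $2^k\ell(Q)$ on a cube $Q$, as in \cite[Proposition 3.4]{PT2}; here the gain comes from the Hausdorff--Young inequality alone. The rough part has no such gain. To sum it in $L^r$, where $r$ may be less than $1$, we show that the low frequency inputs also contribute summability in $k$ (Lemma \ref{keylem}).

\medskip
{\bf Notation.}
We write $\|\cdot\|_p$ for $L^p$ norms and $p'$ for the conjugate exponent. The cube with center $y$ and side-length $R$ is $Q(y,R)$, and $cQ$ is the concentric dilate of $Q$. The spectrum of $f$ is the support of $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The indices $k,\nu$ are nonnegative integers unless stated otherwise. Implicit constants may depend on all exponents and on $\omega$.

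\section{Preliminaries}

\subsection{Maximal and Littlewood--Paley inequalities}
We use the following standard facts; see \cite{Tr}.
\begin{itemize}
\item (Peetre) If $g\in\Sch$ has spectrum in $\{|\xi|\le C2^k\}$ and $p>0$, then $|g(z)|\lesssim(1+2^k|y-z|)^{n/p}\HL_pg(y)$.
\item (Fefferman--Stein) $\HL_p$ is bounded on $L^q(\ell^2)$ if $p<\min(q,2)$ and $q<\infty$.
\item If finitely many bounded functions $F_k$ have spectra in $\{C^{-1}2^k\le|\xi|\le C2^k\}$, then
\begin{equation}\label{LP}
\Big\|\sum_kF_k\Big\|_q\lesssim\|\{F_k\}\|_{L^q(\ell^2)}\le\big\|\{\|F_k\|_q\}\big\|_{\ell^{\min(q,2)}},\qquad0<q<\infty.
\end{equation}
\end{itemize}

Let $E_k$, $k\in\mathbb Z$, be the averaging operator over dyadic cubes of side-length $2^{-k}$. The next lemma is a form of a known martingale inequality \cite{Bu}.

\begin{lemma}\label{mart}
If $0<q,d<w<\infty$, then for finite sequences $\{F_k\}_{k\in\mathbb Z}$,
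$$\|\{F_k\}\|_{L^q(\ell^d)}\lesssim\big\|\{(E_k|F_k|^w)^{1/w}\}\big\|_{L^q(\ell^d)}.$$
\end{lemma}

\begin{proof}
Passing to $|F_k|^d$, we may assume $d=1$ and $F_k\ge0$. If $q>1$, use duality, the bound $\int F_k|g|\le\int(E_kF_k^w)^{1/w}\HL_{w'}g$, and $w'<q'$. If $q\le1$, put $H_k:=\sum_{i\le k}E_iF_i$ and $H:=\sum_iE_iF_i$. Since $F_k=0$ a.e.\ where $H_k=0$,
$$\sum_k\int F_kH^{q-1}\le\sum_k\int F_kH_k^{q-1}=\sum_k\int(H_k-H_{k-1})H_k^{q-1}\le\frac1q\int H^q.$$
By H\"older's inequality, $\int(\sum F_k)^q\le(\int\sum F_kH^{q-1})^q(\int H^q)^{1-q}\lesssim\int H^q$. Finally $E_kF_k\le(E_kF_k^w)^{1/w}$.
\end{proof}

\subsection{Decomposition in frequency and space}\label{decomp}
Let $\sigma\in\mathbb M_lB^a_{u,v}(\omega,\delta)$ have norm at most $1$, and suppose $\kappa:=a-n/t\ge0$. Since $\|\sigma^k_x\|_u\lesssim1$, the series $\sum_kT_{\sigma_k}\vf$ converges uniformly for Schwartz functions. We may therefore sum over finitely many $k$, with bounds independent of their number.

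Fix $\varphi\in C_c^\infty(\R^n)$, supported in the unit ball, with $\wh\varphi\ne0$ on $\{|\xi|\le3\}$. Choose $\vartheta\in C_c^\infty(\R^{nl})$ equal to $1/\prod_j\wh\varphi(\xi_j)$ on $\{|\vx\,|\le2\}$. For $z\in\R^n$ put $\tau^z_{k,\nu}:=\Psi_\nu*(\vartheta\sigma^k_z)$, and let $T^z_{k,\nu}$ be the multiplier operator with symbol $\tau^z_{k,\nu}(2^{-k}\vx\,)\prod_j\wh\varphi(2^{-k}\xi_j)$. Then, for $f_j\in L^1$,
$$T_{\sigma_k}\vf=\sum_\nu T_{k,\nu}\vf,\qquad\text{where }\ T_{k,\nu}\vf(y):=T^y_{k,\nu}\vf(y).$$
By the supports of $\wh{\Psi_\nu}$ and $\varphi$, the value $T^z_{k,\nu}\vf(y)$ depends only on the restrictions of the $f_j$ to
$$Q_{k,\nu}(y):=Q(y,2^{\nu-k+3}).$$
Put
$$c_{k,\nu}:=2^{\nu a}\sup_z\|\tau^z_{k,\nu}\|_u,\qquad c_{k,\nu}(h):=2^{\nu a}\sup_{|y-z|\le h}\|\tau^y_{k,\nu}-\tau^z_{k,\nu}\|_u.$$
The rapid decay of $\wh\vartheta$ gives $\|\Psi_\nu*(\vartheta\cdot(\Psi_\mu*\tau))\|_u\lesssim_M2^{-M|\nu-\mu|}\|\Psi_\mu*\tau\|_u$ for all $M$. Hence
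\begin{equation}\label{cbound}
\|\{c_{k,\nu}\}_\nu\|_{\ell^v}\lesssim1,\qquad\|\{c_{k,\nu}(h)\}_\nu\|_{\ell^v}\lesssim\omega(2^{k\delta}h).
\end{equation}
Also $c_{k,\nu}(Mh)\le(1+M)c_{k,\nu}(h)$ for $M>0$, by the triangle inequality.

Next we smooth in the space variable. Take $\eta\in\Sch(\R^n)$ with integral $1$ and spectrum in $\{|\xi|\le1/32\}$. Let $h_k:=2^{-k(1+\delta)/2}$, $\eta_k:=h_k^{-n}\eta(\cdot/h_k)$, and
$$U_{k,\nu}\vf(y):=\int\eta_k(y-z)\,T^z_{k,\nu}\vf(y)\,dz,\qquad V_{k,\nu}:=T_{k,\nu}-U_{k,\nu}.$$
With $e_{k,\nu}:=2^{-\kappa\nu}c_{k,\nu}(h_k)$ and $\omega_k:=\omega(2^{-k(1-\delta)/2})$, we have
\begin{equation}\label{ebound}
\|\{2^{\kappa\nu}e_{k,\nu}\}_\nu\|_{\ell^v}\lesssim\omega_k.
\end{equation}
Condition $(\mathrm L)$ means $\omega_k\lesssim1/(k+1)$, and $(\mathrm D_q)$ means $\{\omega_k\}\in\ell^q$.

For $1\le p\le\min(u,2)$ we define
$$A^p_{k,\nu}f(y):=2^{\frac{kn}u-\frac{\nu n}p}\big\|\wh\varphi(2^{-k}\cdot)\,\big(f\chi_{Q_{k,\nu}(y)}\big)^{\wedge}\big\|_{u'},\qquad B_{k,\nu}\vf(y):=\prod_{j=1}^l\av{f_j}_{t_j,2Q_{k,\nu}(y)}.$$
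The H\"older and Hausdorff--Young inequalities give
\begin{equation}\label{HY}
\|\wh\varphi(2^{-k}\cdot)\wh g\|_q\lesssim2^{kn(\frac1q-\frac1{p'})}\|g\|_p\quad(1\le q\le p'),\qquad\text{so}\qquad A^p_{k,\nu}f(y)\lesssim\av{f}_{p,Q_{k,\nu}(y)}.
\end{equation}
We restrict the $f_j$ to $Q_{k,\nu}(y)$ and apply H\"older's inequality in $\vx$. As $V_{k,\nu}\vf(y)=\int\eta_k(y-z)(T^y_{k,\nu}-T^z_{k,\nu})\vf(y)\,dz$, this yields
\begin{align}
|T^z_{k,\nu}\vf\,|&\le2^{-\kappa\nu}c_{k,\nu}\prod_jA^{t_j}_{k,\nu}f_j\lesssim2^{-\kappa\nu}c_{k,\nu}B_{k,\nu}\vf,\label{ptT}\\
|V_{k,\nu}\vf\,|&\lesssim e_{k,\nu}\prod_jA^{t_j}_{k,\nu}f_j\lesssim e_{k,\nu}B_{k,\nu}\vf.\label{ptV}
\end{align}

\subsection{Symbols oscillating at one scale}
\begin{lemma}\label{onescale}
Let $R\ge1$ and let $M>a$ be an integer. If $\|\partial^\beta\tau\|_u\le R^{|\beta|-a}$ for $|\beta|\le M$, then
$$2^{\nu a}\|\Psi_\nu*\tau\|_u\lesssim\min(2^\nu/R,R/2^\nu)^{\epsilon_0},\qquad\epsilon_0:=\min(a,M-a).$$
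\end{lemma}

\begin{proof}
For $2^\nu\le R$ use $\|\Psi_\nu*\tau\|_u\lesssim\|\tau\|_u$. For $2^\nu>R$, the vanishing moments of $\Psi_\nu$ give $\|\Psi_\nu*\tau\|_u\lesssim2^{-\nu M}\max_{|\beta|=M}\|\partial^\beta\tau\|_u$.
\end{proof}

For $\sigma\in\mathbb M_lS_\rho^{-\frac nt(1-\rho)}(\omega,\delta)$, we apply this with $u=\infty$, $a=n/t$ and $R=2^{k(1-\rho)}$ to $\sigma^k_x$, to $\sigma^k_x-\sigma^k_y$, and to their products with $\vartheta$. We obtain \eqref{embed} and
\begin{equation}\label{profile}
c_{k,\nu}\lesssim2^{-\epsilon_0|\nu-k(1-\rho)|},\qquad e_{k,\nu}\lesssim\omega_k2^{-\epsilon_0|\nu-k(1-\rho)|}.
\end{equation}

\section{Key Estimates}

In this section we assume \eqref{conds} and one of (a), (b), (c). In case (a) we may decrease $a$ slightly and then take $v$ as small as we like. Thus in all cases
\begin{equation}\label{standing}
v\le1,\qquad v\le r_I\ \text{ if }s=r,\qquad\omega_k\lesssim1/(k+1).
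\end{equation}

\begin{lemma}\label{gain}
There are $\max(2,r)<w<\infty$ and $\epsilon>0$ such that, for every cube $P$ with $\ell(P)\le2^{\nu-k}$,
$$\av{U_{k,\nu}\vf\,}_{w,P}\lesssim c_{k,\nu}\big(2^k\min(\ell(P),h_k)\big)^{-\epsilon}\inf_{x\in P}B_{k,\nu}\vf(x).$$
\end{lemma}

\begin{proof}
Fix $x\in P$. We may assume that the $f_j$ are supported in $2Q_{k,\nu}(x)$. Divide $P$ into congruent cubes $P'$ with $\ell(P')\sim\min(\ell(P),h_k)$. Since $\int\sup_{y\in P'}|\eta_k(y-z)|\,dz\lesssim1$, Minkowski's inequality reduces the claim to
\begin{equation}\label{frozen}
\av{T^z_{k,\nu}\vf\,}_{w,P'}\lesssim c_{k,\nu}(2^k\ell(P'))^{-\epsilon}B_{k,\nu}\vf(x)\qquad\text{uniformly in }z.
\end{equation}
If $\kappa>0$, this follows from \eqref{ptT} with $\epsilon=\kappa$ and any $w$, because $2^k\ell(P')\le2^\nu$.

If $\kappa=0$, then $1/t>l/u$, so we may suppose $t_1<u$. Choose $w>\max(2,r)$ with $1/w\le1/t_1-1/u$, and put $1/q:=1/u'-1/w\ge1/t_1'$. For a multiplier $\tau$, the Fourier transform of $T_\tau\vg$ at $\xi$ is the integral of $\tau\prod_j\wh{g_j}(\xi_j)$ in $\xi_2,\dots,\xi_l$, with $\xi_1=\xi-\xi_2-\dots-\xi_l$. By the inequalities of Hausdorff--Young, Minkowski and H\"older,
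$$\|T_\tau\vg\,\|_w\le\|\tau\|_u\|\wh{g_1}\|_q\prod_{j\ge2}\|\wh{g_j}\|_{u'}.$$
We take $\tau=\tau^z_{k,\nu}(2^{-k}\cdot)$ and $\wh{g_j}=\wh\varphi(2^{-k}\cdot)\wh{f_j}$. Then \eqref{HY} gives
$$\|T^z_{k,\nu}\vf\,\|_w\lesssim c_{k,\nu}2^{-\frac{kn}w}2^{(k-\nu)\frac nt}\prod_j\|f_j\|_{t_j}\sim c_{k,\nu}2^{-\frac{kn}w}B_{k,\nu}\vf(x),$$
which implies \eqref{frozen} with $\epsilon=n/w$.
\end{proof}

Let $\nu_k:=N\log_2(k+2)$, where $N$ is a large constant depending only on the exponents. In the next lemma $\theta$ need not have any cancellation.

\begin{lemma}\label{keylem}
Let $1<p<\infty$, $p_0:=\min(p,2)<u$, $\theta\in\Sch(\R^n)$ and $g_k:=2^{kn}\theta(2^k\cdot)*f$. If $N$ is large enough, then
$$\sum_{k\ge0}\ \sup_{\nu>\nu_k}\|A^{p_0}_{k,\nu}g_k\|_p^p\lesssim\|f\|_p^p.$$
\end{lemma}

\begin{proof}
For $p\le2$ it suffices to find $\epsilon_1>0$ and a sequence with $\|\{\alpha_k\}\|_{\ell^p}\lesssim\|f\|_p$ such that
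\begin{equation}\label{keyclaim}
\|A^p_{k,\nu}g_k\|_p\lesssim\alpha_k+2^{-\epsilon_1\nu}\|f\|_p\qquad\text{for all }k,\nu.
\end{equation}

Suppose first that $p<2$. Fix $p<q\le\min(u,2)$ and let $\epsilon_1:=n(1/p-1/q)$. By \eqref{HY},
$$A^p_{k,\nu}g_k(y)=2^{-\epsilon_1\nu}A^q_{k,\nu}g_k(y)\lesssim2^{-\epsilon_1\nu}\av{g_k}_{q,Q_{k,\nu}(y)}.$$
For $i\in\mathbb Z$, let $H_i(y)$ be the supremum of $\av{f}_{1,3P}$ over dyadic cubes $P\ni y$ with $\ell(P)\ge2^{-i}$, and let $D_i:=H_i-H_{i-1}\ge0$. Then $\sum_iD_i\le\HL_1f$, so $\sum_i\|D_i\|_p^p\lesssim\|f\|_p^p$. Moreover
$$|g_k|\lesssim H_k=H_{k-\nu}+\sum_{0\le i<\nu}D_{k-i}.$$
If $0\le i\le\nu$ and $F$ is constant on dyadic cubes of side-length $2^{i-k}$, the inclusion $\ell^p\subset\ell^q$ gives $\av{F}_{q,Q_{k,\nu}(y)}\lesssim2^{\epsilon_1(\nu-i)}\av{F}_{p,2Q_{k,\nu}(y)}$. We apply this to $H_{k-\nu}$ and $D_{k-i}$ and take $L^p$ norms in $y$. The result is \eqref{keyclaim} with $\alpha_k:=\sum_{i\ge0}2^{-\epsilon_1i}\|D_{k-i}\|_p$.

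Now let $p=2$. Choose $0<\epsilon_1<\frac12-\frac1u$ and put $W(\xi):=\min(|\xi|,|\xi|^{-1})^{2\epsilon_1}$ and $P:=Q_{k,\nu}(0)$. Since $\wh\varphi W^{-1/2}\in L^q$ for $\frac1q=\frac12-\frac1u$, H\"older's inequality gives
$$A^2_{k,\nu}g_k(y)^2\lesssim|P|^{-1}\int W(2^{-k}\xi)\big|(g_k\chi_{y+P})^\wedge(\xi)\big|^2d\xi.$$
We integrate in $y$ by Plancherel's theorem and use $|\wh{g_k}|\lesssim|\wh f|$ to get
$$\|A^2_{k,\nu}g_k\|_2^2\lesssim\iint W\big(2^{-k}(\xi+\xi')\big)\,|\wh f(\xi)|^2\,\frac{|\wh{\chi_P}(\xi')|^2}{|P|}\,d\xi'd\xi.$$
The last factor is a probability density whose moment of order $2\epsilon_1<1$ is $C\ell(P)^{-2\epsilon_1}$. Also $W(\xi+\xi')\le W(\xi)+|\xi'|^{2\epsilon_1}$. Hence \eqref{keyclaim} holds with $\alpha_k^2:=\int W(2^{-k}\xi)|\wh f(\xi)|^2d\xi$, and $\sum_k\alpha_k^2\lesssim\|f\|_2^2$.

Finally let $p>2$. For any choice of integers $\nu(k)>\nu_k$, the sublinear map $f\mapsto\{A^2_{k,\nu(k)}g_k\}_k$ is bounded from $L^2$ to $\ell^2(L^2)$ and, by \eqref{HY}, from $L^\infty$ to $\ell^\infty(L^\infty)$. Both bounds are uniform in the choice, so Marcinkiewicz interpolation applies.
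\end{proof}

\begin{proposition}\label{local}
Let $Q$ be a cube and $K\ge0$ an integer with $2^K\ell(Q)\ge1$. If $f_1,\dots,f_l$ are bounded and supported in $9Q$, then
$$\Av{\sum_{k\ge K}T_{\sigma_k}\vf\,}_{s,Q}\lesssim\prod_{j=1}^l\av{f_j}_{r_j,9Q}.$$
\end{proposition}

\begin{proof}
We normalize $\|f_j\|_{r_j}=|Q|^{1/r_j}$. By the weak type bounds for $\HL_{r_j}$ and Kolmogorov's inequality,
\begin{equation}\label{kolm}
\Av{\prod_j\HL_{t_j}f_j}_{s,Q}\lesssim1\qquad\text{if }s<r.
\end{equation}
Let $g_j$ be either $f_j$ or $2^{kn}\theta_j(2^k\cdot)*f_j$ with $\theta_j\in\Sch$. Since $\ell(Q_{k,\nu}(y))\ge2^{-k}$, we have $\av{g_j}_{t_j,2Q_{k,\nu}(y)}\lesssim\HL_{t_j}f_j(y)$. We claim that for nonnegative numbers $\alpha_\nu$,
\begin{equation}\label{onek}
\Av{\sum_\nu\alpha_\nu B_{k,\nu}\vg\,}_{s,Q}\lesssim\|\{\alpha_\nu\}\|_{\ell^v}.
\end{equation}
For $s<r$ this follows from \eqref{kolm} and $v\le1$. For $s=r$, bound the factors with $j\notin I$ by $\HL_{t_j}f_j$, which has $L^{r_j}$ norm $\lesssim\|f_j\|_{r_j}$. The product of the other factors has $L^{r_I}$ norm $\lesssim|Q|^{1/r_I}$, and $\|\cdot\|_{r_I}^v$ is subadditive by \eqref{standing}. This proves \eqref{onek}. Together with \eqref{ptT} it handles the term $k=0$. From now on $k\ge\max(K,1)$.

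\smallskip
\emph{Step 1: Localizing the inputs in frequency.}
Let $\phi\in\Sch(\R^n)$ satisfy $\wh\phi=1$ for $|\xi|\le1$ and $\wh\phi=0$ for $|\xi|\ge2$. On the annulus $\frac12\le|\vx\,|\le2$ we expand
$$1=\prod_{j=1}^l\Big(\wh\phi(32l\xi_j)+\big[\wh\phi(\xi_j/2)-\wh\phi(32l\xi_j)\big]\Big).$$
The term without a bracket vanishes there. In a term with exactly one bracket, the corresponding variable satisfies $|\xi_j|\ge1/4$, so that bracket may be replaced by $\wh\phi(\xi_j/2)-\wh\phi(8\xi_j)$. The new product is supported in $\frac1{16}\le|\xi_1+\dots+\xi_l|\le5$.

It is therefore enough to estimate $\sum_{k,\nu}(U_{k,\nu}+V_{k,\nu})\vg_k$, where $\vg_k$ has components $g_{j,k}=2^{kn}\theta_j(2^k\cdot)*f_j$ with $\wh{\theta_j}\in C_c^\infty$, in the following two situations.
\begin{enumerate}
\item[(i)] At least two of the $\wh{\theta_j}$ vanish near the origin. We put $d:=1$.
\item[(ii)] One of the $\wh{\theta_j}$ vanishes near the origin, and $U_{k,\nu}\vg_k$ has spectrum in $\{2^{k-5}\le|\xi|\le2^{k+3}\}$. We put $d:=2$.
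\end{enumerate}
For (ii) we used that $\eta_k$ has spectrum in $\{|\xi|\le2^{k-5}\}$.

\smallskip
\emph{Step 2: The terms with $\nu\le\nu_k$.}
Let $q_j:=r_j$ if $r_j>1$, and let $q_j<1$ be close to $1$ if $r_j=1$. Put $1/q:=\sum_j1/q_j$. By \eqref{conds} we can arrange $s\le q\le r$, and choose $p_j<\min(t_j,q_j)$ with
$$\gamma:=n\sum_j\Big(\frac1{p_j}-\frac1{t_j}\Big)<\min\Big(\frac\epsilon2,\frac1{4N}\Big).$$
Let $G_k:=\prod_j\HL_{p_j}g_{j,k}$. From $\av{g}_{t_j,P}\le\av{g}_{p_j,P}^{p_j/t_j}(\sup_P|g|)^{1-p_j/t_j}$ and Peetre's inequality we get
\begin{equation}\label{peetre}
B_{k,\nu}\vg_k\lesssim2^{\gamma\nu}G_k.
\end{equation}

We have $\|\sup_k|g_{j,k}|\|_{q_j}\lesssim|Q|^{1/q_j}$, and the same holds for $(\sum_k|g_{j,k}|^2)^{1/2}$ when $\wh{\theta_j}$ vanishes near the origin. For $r_j>1$ these are the usual maximal and square function bounds. For $r_j=1$, use their weak $(1,1)$ versions on $18Q$; outside $18Q$ use $\sum_{k\ge K}|g_{j,k}(y)|\lesssim_M(\ell(Q)/\mathrm{dist}(y,Q))^M$, which holds because $2^K\ell(Q)\ge1$. The H\"older and Fefferman--Stein inequalities now give
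\begin{equation}\label{Gk}
\|\{G_k\}\|_{L^q(\ell^2)}\le\|\{G_k\}\|_{L^q(\ell^d)}\lesssim|Q|^{1/q}.
\end{equation}

By \eqref{ebound}, \eqref{ptV} and \eqref{peetre},
$$\sum_{\nu\le\nu_k}|V_{k,\nu}\vg_k|\lesssim\omega_k2^{\gamma\nu_k}G_k\lesssim(k+1)^{-3/4}G_k.$$
By the Cauchy--Schwarz inequality and \eqref{Gk}, the sum over $k$ has $L^q$ norm $\lesssim|Q|^{1/q}$.

For the smooth part, fix $\nu$. If $\nu\le\nu_k$, then $2^\nu\lesssim2^kh_k$, so Lemma \ref{gain} and \eqref{peetre} give $(E_{k-\nu}|U_{k,\nu}\vg_k|^w)^{1/w}\lesssim2^{-\epsilon\nu/2}G_k$. We use the triangle inequality in situation (i) and \eqref{LP} in situation (ii), and then Lemma \ref{mart}, to obtain
$$\Big\|\sum_{k:\nu_k\ge\nu}U_{k,\nu}\vg_k\Big\|_q\lesssim\big\|\{U_{k,\nu}\vg_k\}_{k:\nu_k\ge\nu}\big\|_{L^q(\ell^d)}\lesssim2^{-\epsilon\nu/2}|Q|^{1/q}.$$
This can be summed in $\nu$. As $s\le q$, the terms with $\nu\le\nu_k$ contribute $O(1)$.

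\smallskip
\emph{Step 3: The terms $U_{k,\nu}$ with $\nu>\nu_k$.}
Fix $k$ and divide $Q$ into congruent cubes $P$ with $\ell(P)\le2^{\nu_k-k}$ and $\ell(P)\sim\min(\ell(Q),2^{\nu_k-k})$. By Lemma \ref{gain} and the triangle inequality in $L^w(P)$,
$$\Av{\sum_{\nu>\nu_k}U_{k,\nu}\vg_k}_{s,P}\lesssim\big(2^{-\epsilon(k-K)}+(k+2)^{-\epsilon N}\big)\inf_P\sum_\nu c_{k,\nu}B_{k,\nu}\vg_k.$$
By \eqref{onek}, the $L^s$ average over $Q$ is $\lesssim2^{-\epsilon(k-K)}+(k+2)^{-\epsilon N}$. For large $N$, the $\min(1,s)$-th powers of these numbers have bounded sum over $k\ge K$.

\smallskip
\emph{Step 4: The terms $V_{k,\nu}$ with $\nu>\nu_k$.}
In case (a), \eqref{ebound}, \eqref{ptV} and \eqref{onek} bound the contribution of a fixed $k$ by $(k+2)^{-\kappa N}$, which suffices for large $N$. In case (b), $\sum_{k,\nu}e_{k,\nu}\lesssim\sum_k\omega_k\lesssim1$, and we use \eqref{ptV} and \eqref{kolm}.

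In case (c) we bound the factors with $j\notin I$ in \eqref{ptV} by $\HL_{t_j}f_j$. It remains to show that
$$F:=\sum_k\sum_{\nu>\nu_k}e_{k,\nu}\prod_{j\in I}A^{t_j}_{k,\nu}g_{j,k}\qquad\text{satisfies}\qquad\|F\|_{r_I}\lesssim|Q|^{1/r_I}.$$
Put $\Lambda_k:=\prod_{j\in I}\sup_{\nu>\nu_k}\|A^{t_j}_{k,\nu}g_{j,k}\|_{r_j}$. Since $v\le\min(1,r_I)$, \eqref{ebound} gives
\begin{equation}\label{Fbound}
\|F\|_{r_I}\lesssim\|\{\omega_k\Lambda_k\}\|_{\ell^{\min(1,r_I)}}.
\end{equation}
Lemma \ref{keylem} for $j\in I\setminus I_0$ and \eqref{HY} for $j\in I_0$ show that $\|\{\Lambda_k\}\|_{\ell^{r_{I\setminus I_0}}}\lesssim|Q|^{1/r_I}$. If $r_I\ge1$, we conclude from $\{\omega_k\}\in\ell^1$. If $r_I<1$, we conclude from $\{\omega_k\}\in\ell^{r_{I_0}}$ and H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Proof of sufficiency}\label{suff}
Fix a cube $Q$ and $x\in Q$. Let $K\ge0$ be the least integer with $2^K\ell(Q)\ge1$; thus $K=0$ if $\ell(Q)\ge1$. It is enough to prove
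\begin{align}
\sum_{k<K}|T_{\sigma_k}\vf(y)-T_{\sigma_k}\vf(x)|&\lesssim\MM\vf(x),\qquad y\in Q,\label{low}\\
\Av{\sum_{k\ge K}T_{\sigma_k}\vf\,}_{s,Q}&\lesssim\MM\vf(x).\label{high}
\end{align}
Note that $B_{k,\nu}\vf\le\MM\vf(x)$ on $Q$ whenever $2^{\nu-k}\ge\ell(Q)$.

For $k<K$ this applies to all $\nu$. We write
$$T_{k,\nu}\vf(y)-T_{k,\nu}\vf(x)=(T^y_{k,\nu}-T^x_{k,\nu})\vf(y)+\big(T^x_{k,\nu}\vf(y)-T^x_{k,\nu}\vf(x)\big).$$
A first derivative of $y\mapsto T^x_{k,\nu}\vf(y)$ is $2^k$ times a sum of similar expressions, in each of which one $\varphi$ is replaced by its derivative. So the proof of \eqref{ptT} bounds the display by a constant times
$$\big(c_{k,\nu}(\ell(Q))+2^k\ell(Q)c_{k,\nu}\big)\MM\vf(x).$$
By \eqref{cbound} and $(\mathrm L)$, the sum of the coefficients over $\nu$ and $k<K$ is $\lesssim K\omega(2^{-(K-1)(1-\delta)})+1\lesssim1$. This proves \eqref{low}.

For \eqref{high}, let $\vg:=(f_1\chi_{9Q},\dots,f_l\chi_{9Q})$. If $2^{\nu-k}<\ell(Q)$, then $T_{k,\nu}\vf=T_{k,\nu}\vg$ on $Q$. Hence, on $Q$,
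$$\sum_{k\ge K}T_{\sigma_k}\vf=\sum_{k\ge K}T_{\sigma_k}\vg+\sum_{k\ge K}\ \sum_{\nu:2^{\nu-k}\ge\ell(Q)}\big(T_{k,\nu}\vf-T_{k,\nu}\vg\,\big).$$
Proposition \ref{local} controls the first sum. By Lemma \ref{gain} with $P=Q$, \eqref{ptV} and $|g_j|\le|f_j|$, the $L^w$ average over $Q$ of the second sum is at most a constant times $\MM\vf(x)$ times
\begin{equation}\label{far}
\sum_{k\ge K}\big((2^k\ell(Q))^{-\epsilon}+(2^kh_k)^{-\epsilon}\big)+\sum_{k\ge K}\ \sum_{\nu\ge k-K}e_{k,\nu}.
\end{equation}
The first series is $O(1)$. The second is $\lesssim\sum_{k\ge K}\omega_k2^{-\kappa(k-K)}\lesssim1$, since either $\kappa>0$ or $(\mathrm D_1)$ holds. This proves \eqref{high}.

\subsection{Test functions and test symbols}\label{test}
Let $\mathbf e:=(1,0,\dots,0)\in\R^n$. Fix $\psi\in\Sch(\R^n)$ with $\wh\psi\ge0$, $\|\psi\|_2=1$ and spectrum in $\{|\xi|\le1/10\}$.

\begin{lemma}\label{testlem}
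For $1\le j\le l$ and $R\ge1$ there is $\zeta_{j,R}\in\Sch(\R^n)\setminus\{0\}$, with spectrum in $\{|\xi-\mathbf e|\le1/10\}$, such that $\lambda_{j,R}:=\overline{\wh{\zeta_{j,R}}}/\|\zeta_{j,R}\|_2^2$ and $\zeta_{j,R}$ satisfy
\begin{equation}\label{testprop}
\Big\|\Big(\frac{|y|}R+\frac R{|y|}\Big)^{n+1}\zeta_{j,R}\Big\|_{r_j}\lesssim R^{n/r_j},\qquad\|\partial^\beta\lambda_{j,R}\|_u\lesssim_\beta R^{|\beta|-n/t_j}.
\end{equation}
If $t_j=u$, the spectrum also lies in $\{|\xi-\mathbf e|\le1/R\}$.
\end{lemma}

\begin{proof}
Define $Z$ by the first applicable line of
$$\wh Z(\xi):=\begin{cases}R^n\,\wh\psi(R(\xi-\mathbf e))&\text{if }t_j=u,\\R^{n/r_j}\,\wh\psi(\xi-\mathbf e)&\text{if }t_j=r_j,\\R^{n/2}e^{iR|\xi|^2}\,\wh\psi(\xi-\mathbf e)&\text{if }t_j=2.\end{cases}$$
In each case, for all $M$ and $\beta$,
$$\|(1+|y|/R)^MZ\|_{r_j}\lesssim R^{n/r_j},\qquad\|\partial^\beta\wh Z\|_u\lesssim R^{|\beta|-n/t_j}\|Z\|_2^2,\qquad\||y|Z\|_2\lesssim R\|Z\|_2.$$
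These are direct computations, except for the first bound in the third case. That one holds because $(y/R)^\beta Z(y)=O(1)$ for every $\beta$, by stationary phase. By the last bound there is a constant $D\ge2$ such that at least half of $\|Z\|_2^2$ comes from $|y|\le DR/2$. Put
\begin{equation}\label{zetadef}
\zeta_{j,R}(y):=(y_1/R)^{n+1}Z(y-DR\mathbf e),\qquad y_1:=y\cdot\mathbf e.
\end{equation}
Its spectrum is contained in that of $Z$, and $\|\zeta_{j,R}\|_2\gtrsim\|Z\|_2$. Now \eqref{testprop} follows from the bounds for $Z$.
\end{proof}

We record three consequences. First, $\int\lambda_{j,R}\wh{\zeta_{j,R}}=1$, while $\lambda_{j,R}(2^{-k}\cdot)$ vanishes on the spectrum of $\zeta_{j,R'}(2^{k'}\cdot)$ if $k\ne k'$. Second, \eqref{testprop} and H\"older's inequality give, for fixed $R'$ and $R\to\infty$,
\begin{equation}\label{cross}
\int\lambda_{j,R}\wh{\zeta_{j,R'}}=O(R^{-n/t_j}),\qquad\int\lambda_{j,R'}\wh{\zeta_{j,R}}=\|\zeta_{j,R'}\|_2^{-2}\int\zeta_{j,R}\overline{\zeta_{j,R'}}=O(R^{-1}).
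\end{equation}
Third, if the numbers $\ell_i:=2^{-k_i}R_i$ form an increasing or decreasing lacunary sequence, then $f=\sum_i\alpha_i\zeta_{j,R_i}(2^{k_i}\cdot)$ satisfies
\begin{equation}\label{lac}
\HL_{r_j}f(0)\lesssim\sup_i|\alpha_i|,\qquad\|f\|_{r_j}^{r_j}\lesssim\sum_i|\alpha_i|^{r_j}\ell_i^n.
\end{equation}
Indeed, the $L^{r_j}$ norm of the $i$-th term on $\{|y|\sim2^\mu\}$ is $\lesssim|\alpha_i|\ell_i^{n/r_j}\min(2^\mu/\ell_i,\ell_i/2^\mu)^{n+1}$, and we sum first in $i$ and then in $\mu\in\mathbb Z$.

For $b\in C_c^\infty(\R^n)$ we introduce the symbol
$$\sigma[k,R,b](x,\vx\,):=b(x)\prod_{j=1}^le^{-2\pi ix\cdot\xi_j}\lambda_{j,R}(2^{-k}\xi_j).$$
Its operator sends $\vf$ to $b\prod_j\int\lambda_{j,R}(2^{-k}\xi)\wh{f_j}(\xi)\,d\xi$. Suppose that, for some $0<h_0\le2^{-k}$,
\begin{equation}\label{bcond}
\mathrm{supp}\,b\subset\{|x|\le2^{-k}R\},\qquad|b|+h_0|\nabla b|\lesssim\omega(h_0).
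\end{equation}
Only the pieces $\sigma^{k'}_x$ with $|k'-k|\le C$ are nonzero, and they satisfy $\|\partial^\beta\sigma^{k'}_x\|_u\lesssim\omega(h_0)R^{|\beta|-n/t}$. For $|x-y|\le h$, the difference $\sigma^{k'}_x-\sigma^{k'}_y$ obeys the same bound with the extra factor $\min(1,h/h_0)\le\omega(h)/\omega(h_0)$. By Lemma \ref{onescale}, we have the following.
\begin{itemize}
\item The norm of $\sigma[k,R,b]$ in $\mathbb M_lB^a_{u,v}(\omega,\delta)$ is $\lesssim R^{a-n/t}$. For a sum of such symbols with distinct $k$, the norm is controlled by the largest of these numbers.
\item If $a=n/t$, a sum of $L$ such symbols with $k=0$ and lacunary $R$ has norm $\lesssim L^{1/v}$.
\end{itemize}
If $u=\infty$ and $R=2^{k(1-\rho)}$, the same derivative bounds show that sums with distinct $k$ are bounded in $\mathbb M_lS_\rho^{-\frac nt(1-\rho)}(\omega,\delta)$. All of this also holds for the multipliers $\sigma[k,R]:=\prod_j\lambda_{j,R}(2^{-k}\xi_j)$.

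Finally, fix a nonzero $b_0\in C_c^\infty(\{\frac12<|x|<1\})$. Then $\mathcal M^\sharp_s(b_0(2^L\cdot))(0)\gtrsim1$ uniformly in $L\ge0$.

\subsection{Proof of necessity}\label{nec}
Assume that \eqref{main} holds for the class $\mathbb M_lB^a_{u,v}(\omega,\delta)$. All sums over $i$ or $k$ below run from $1$ to an arbitrary integer $L$.

\smallskip
\emph{Example 1: the condition \eqref{conds}.}
For $\sigma=\sigma[0,1,b_0]$ and $f_j=\zeta_{j,1}$ we have $T_\sigma\vf=b_0$. For large $|x|$, \eqref{main} gives $|x|^{-n/s}\lesssim|x|^{-n/r}$, so $s\le r$.

If $s=r$, we multiply \eqref{main} by $|x|^{n/r}$ and let $|x|\to\infty$. Since $\limsup|x|^{n/p}\HL_pf(x)\lesssim\|f\|_p$ for $f\in\Sch$, we get, with $\|\sigma\|$ the norm in the class,
\begin{equation}\label{global}
\|T_\sigma\vf\,\|_r\lesssim\|\sigma\|\prod_j\|f_j\|_{r_j}.
\end{equation}
Suppose in addition that $r_1=1$. For $k_1<\dots<k_L$ take $\sigma=\sum_i\sigma[k_i,1]$, $\wh{f_1}=\wh\phi(2^{-k_L-1}\cdot)$ with $\phi$ as in Step 1, and $f_j=\sum_i2^{k_in/r_j}\zeta_{j,1}(2^{k_i}\cdot)$ for $j\ge2$. By \eqref{lac}, the right side of \eqref{global} is $\lesssim L^{1/r-1}$. On the other hand $T_\sigma\vf=\sum_i2^{k_in/r}G(2^{k_i}\cdot)$, where the fixed Schwartz function $G$ is a product of nonzero real-analytic functions. As the gaps $k_{i+1}-k_i$ tend to infinity, $\|T_\sigma\vf\,\|_r\to L^{1/r}\|G\|_r$. This is a contradiction for large $L$.

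\smallskip
\emph{Example 2: $a\ge n/t$.}
Take $\sigma=\sigma[0,R,b_0]$ and $f_j=\zeta_{j,R}$. Then $T_\sigma\vf=b_0$ and $\MM\vf(0)\lesssim1$. So $1\lesssim R^{a-n/t}$ for all $R\ge1$.

\smallskip
\emph{Example 3: the condition $(\mathrm L)$.}
Let $0<\rho\le1$, $R_k=2^{k(1-\rho)}$ and $b=\omega(2^{-L})b_0(2^L\cdot)$. Then \eqref{bcond} holds with $h_0=2^{-L}$ for all $k\le L$. For
$$\sigma=\sum_k\sigma[k,R_k,b],\qquad f_j=\sum_k\zeta_{j,R_k}(2^k\cdot)$$
we have $T_\sigma\vf=Lb$, and $\MM\vf(0)\lesssim1$ by \eqref{lac}. With $\rho=1$ the norm of $\sigma$ is $O(1)$ for every $a$. Hence $L\omega(2^{-L})\lesssim1$.

\smallskip
This settles the case $a>n/t$. In the remaining examples $a=n/t$.

\smallskip
\emph{Example 4: $v\le1$.}
Take $\sigma=\sum_i\sigma[0,R_i,b_0]$ and $f_j=\sum_i\zeta_{j,R_i}$. If $R_1<\dots<R_L$ increase fast enough, \eqref{cross} gives $T_\sigma\vf=cb_0$ with $|c|\ge L/2$. As $\MM\vf(0)\lesssim1$, we get $L\lesssim L^{1/v}$.

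\smallskip
\emph{Example 5: $(\mathrm D_1)$ and $n/t>nl/u$.}
Let $f_j=\sum_k\zeta_{j,4^k}(2^k\cdot)$, so that $\MM\vf(0)\lesssim1$. The symbol $\sigma=\sum_k\sigma[k,4^k,\omega(2^{-k})b_0]$ has norm $O(1)$, and $T_\sigma\vf=b_0\sum_k\omega(2^{-k})$. This proves $(\mathrm D_1)$.

We always have $n/t\ge nl/u$, with equality only if $t_j=u$ for all $j$. In that case $\lambda_{j,R}\wh{\zeta_{j,R}}$ is a probability density supported within $1/R$ of $\mathbf e$, so its inverse Fourier transform is $e^{2\pi iy_1}+O(|y|/R)$. The multiplier $\sigma=\sum_k\sigma[k,4^k]$ has norm $O(1)$, and
$$T_\sigma\vf(y)=\sum_ke^{2\pi il2^ky_1}+O(1),\qquad y\in[0,1]^n.$$
The $L^s$ norm of this lacunary sum on $[0,1]^n$ is comparable to $\sqrt L$ \cite[Chapter V]{Zy}, which contradicts \eqref{main}.

\smallskip
This settles the case $s<r$. From now on $s=r$, so \eqref{global} holds.

\smallskip
\emph{Example 6: $v\le r_I$.}
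Take $\sigma=\sum_i\sigma[0,R_i,b_0(\cdot/R_i)]$, but for $j\in I$ replace $\lambda_{j,R_i}$ by $R_i^{-n/r_j}\wh\psi$. The second bound in \eqref{testprop} is preserved, so $\|\sigma\|\lesssim L^{1/v}$. Let $f_j=\psi$ for $j\in I$, and $f_j=\sum_iR_i^{-n/r_j}\zeta_{j,R_i}$ for $j\notin I$. For $j\notin I$ we have $t_j<r_j$, so \eqref{cross} gives $|\int\lambda_{j,R_i}\wh{f_j}|\ge\frac12R_i^{-n/r_j}$ when the $R_i$ increase fast enough. The functions $b_0(\cdot/R_i)$ have disjoint supports, and therefore $\|T_\sigma\vf\,\|_r\gtrsim L^{1/r}$. Now \eqref{lac} and \eqref{global} give $L^{1/r}\lesssim L^{1/v}L^{1/r-1/r_I}$.

\smallskip
\emph{Example 7: $(\mathrm D_q)$ with $q=r_{I_0}$, when $I_0\ne\emptyset$.}
Take $\sigma=\sum_k\sigma[k,4^k,\omega(2^{-k})b_0(2^{-k}\cdot)]$, but for $j\in I_0$ replace $\lambda_{j,4^k}$ by $2^{-kn/u}\wh\psi(2^k\cdot)$. The second bound in \eqref{testprop} is again preserved. By Example 5, $I_0\ne\{1,\dots,l\}$, so the $k$-th term is still supported in $|\vx\,|\sim2^k$. Thus $\|\sigma\|\lesssim1$. Put $\alpha_k:=\omega(2^{-k})^q$ and $S:=\sum_k\alpha_k$. Let $f_j=\psi$ for $j\in I_0$, and $f_j=\sum_k(2^{-kn}\alpha_k)^{1/r_j}\zeta_{j,4^k}(2^k\cdot)$ otherwise. Then
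$$T_\sigma\vf=\sum_k(2^{-kn}\alpha_k)^{1/r}b_0(2^{-k}\cdot),$$
and \eqref{lac} and \eqref{global} give $S^{1/r}\lesssim S^{1/r-1/q}$. Hence $S\lesssim1$. The proof of Theorem \ref{thm1} is complete.

\section{Proof of Theorem \ref{thm2}}

We use the decomposition of Section \ref{decomp} with $u=\infty$, $a=n/t$ and $v=\min(1,r)$, together with \eqref{profile}. For the positive statements we may take $s=r$.

\subsection{The case $\rho=0$}
Recall the Hardy--Littlewood--Paley inequality
$$\int|\wh g(\xi)|^p|\xi|^{n(p-2)}d\xi\lesssim\|g\|_p^p,\qquad1<p\le2.$$
If $\alpha_i^p$ is the part of this integral over $2^i\le|\xi|<2^{i+1}$, then the integral of $|\wh g|$ over that annulus is $\lesssim2^{in/p}\alpha_i$. Hence
$$2^{-kn/p}\|\wh\varphi(2^{-k}\cdot)\wh g\|_1\lesssim\sum_{i\in\mathbb Z}2^{-|k-i|n/p}\alpha_i,$$
and the $\ell^p$ norm in $k$ of the left side is $\lesssim\|g\|_p$. For fixed $\mu\in\mathbb Z$, the cube $Q_{k,k+\mu}(y)=Q(y,2^{\mu+3})$ does not depend on $k$. So H\"older's inequality gives
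\begin{equation}\label{paley}
\Big\|\Big\{\prod_jA^{t_j}_{k,k+\mu}f_j(y)\Big\}_{k\ge\max(0,-\mu)}\Big\|_{\ell^t}\lesssim\prod_j\av{f_j}_{r_j,Q(y,2^{\mu+3})}=:F_\mu(y).
\end{equation}

For $x\in Q$ we have $\av{F_\mu}_{r,Q}\lesssim\MM\vf(x)$. Indeed, if $2^\mu\ge\ell(Q)$, then $F_\mu\le\MM\vf(x)$ on $Q$. Otherwise H\"older's inequality and Fubini's theorem give $\av{F_\mu}_{r,Q}\lesssim\prod_j\av{f_j}_{r_j,9Q}$. Consequently $F:=\sum_\mu2^{-\epsilon_0|\mu|}F_\mu$ satisfies
\begin{equation}\label{Fmax}
F+\HL_rF\lesssim\MM\vf.
\end{equation}

If $l\ge2$, then $t\le1$. Thus \eqref{ptT}, \eqref{profile} and \eqref{paley} give $|T_\sigma\vf\,|\lesssim F$, with no condition on $\omega$. This proves (1).

Let $l=1$ and assume $(\mathrm D_{t'})$. By \eqref{ptV}, \eqref{profile} and \eqref{paley}, $\sum_{k,\nu}|V_{k,\nu}f|\lesssim\|\{\omega_k\}\|_{\ell^{t'}}F$, and \eqref{Fmax} applies. The operator $\sum_{k,\nu}U_{k,\nu}$ has the symbol $\sum_k\int\eta_k(x-z)\sigma_k(z,\xi)\,dz$, which lies in $\mathbb M_1S_0^m(\min(h,1),\frac{1+\delta}2)$. It satisfies \eqref{main} by \eqref{embed} and Theorem \ref{thm1}.

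Conversely, assume \eqref{main} for the class. For finitely many $\alpha_k\ge0$ take
$$\sigma=\sum_k\sigma[k,2^k,\omega(2^{-k})b_0],\qquad f=\sum_k\alpha_kg_k,\qquad g_k:=\zeta_{1,2^k}(2^k\cdot).$$
By \eqref{zetadef}, both $g_k$ and $y_1^{-n-1}g_k$ have $L^r$ norm $O(1)$ and spectrum in $\{|\xi|\sim2^k\}$. So \eqref{LP} gives
\begin{equation}\label{rho0}
\HL_rf(0)\lesssim\|f\|_r+\|y_1^{-n-1}f\|_r\lesssim\|\{\alpha_k\}\|_{\ell^t}.
\end{equation}
The symbol has norm $O(1)$ by Section \ref{test}, and $T_\sigma f=b_0\sum_k\alpha_k\omega(2^{-k})$. Hence $\sum_k\alpha_k\omega(2^{-k})\lesssim\|\{\alpha_k\}\|_{\ell^t}$, which is $(\mathrm D_{t'})$ by duality. This proves (2).

\subsection{The case $\rho>0$}
Example 3, with the given $\rho$, shows that $(\mathrm L)$ is necessary. Assume now $(\mathrm L)$, so that \eqref{standing} holds. In the proof of Theorem \ref{thm1}(c), a stronger condition on $\omega$ was used only in Step 4 of Proposition \ref{local} and for the second series in \eqref{far}.

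In Step 4, Lemma \ref{keylem} now applies to every $j$. We may therefore argue with $\{1,\dots,l\}$ in place of $I$. Then \eqref{Fbound} becomes a bound by $\|\{\omega_k\Lambda_k\}\|_{\ell^{\min(1,r)}}$, where $\|\{\Lambda_k\}\|_{\ell^r}\lesssim|Q|^{1/r}$. This suffices, because $\omega_k\le1$, and $\{\omega_k\}\in\ell^{r'}$ when $1<r<\infty$. For \eqref{far}, we use \eqref{profile}:
$$\sum_{k\ge K}\ \sum_{\nu\ge k-K}e_{k,\nu}\lesssim\sum_{k\ge K}\frac{2^{-\epsilon_0\max(k\rho-K,0)}}{k+1}\lesssim1.$$
This proves (3).

Finally, let $R_k=2^{k(1-\rho)}$, $\sigma=\sum_{k=1}^L\sigma[k,R_k]$ and $f_j=\sum_{k=1}^L\zeta_{j,R_k}(2^k\cdot)$. This multiplier has norm $O(1)$, and $T_\sigma\vf(0)=L$. But $\MM\vf(0)\lesssim1$ if $\rho>0$, by \eqref{lac}, and $\MM\vf(0)\lesssim L^{1/t}$ with $t>1$ if $\rho=0$ and $l=1$, by \eqref{rho0}. So \eqref{nosharp} fails in cases (2) and (3), and the proof is complete.

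\end{document}
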